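\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\p{\partial}
\def\rad{{\mathrm{rad}\,I}}
\def\reg{{\mathrm{reg}}}
\def\Lie{{\mathrm{Lie}}}
\def\tI{{\widetilde I}}
\def\tF{{\widetilde F}}
\def\hI{{\widehat I}}
\def\hY{{\widehat Y}}
\def\hS{{\widehat S}}

\begin{document}
\title[Good basic invariants in arbitrary codimension]
{Good basic invariants and Frobenius structures for elliptic root systems of arbitrary codimension}
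\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Satake proved that the good basic invariants of an elliptic Weyl group are flat coordinates of a Frobenius structure when the root system has codimension $1$ and the admissible triplet is of zero type. We remove both hypotheses. In codimension $m$, we add $m-1$ dimensions to the orbit space and construct one Frobenius manifold whose flat coordinates restrict to the good basic invariants of every admissible triplet. Taylor coefficients of the good basic invariants determine its potential, which has logarithmic terms if $m\geq2$. The number of added dimensions is minimal.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Aim and results of the paper}
Let $W$ be the Weyl group of a marked elliptic root system of rank $l$, and put $n=l+1$. It acts on an affine bundle $Y$ with fiber $\CC^n$ over a half plane $H$ and preserves a flat metric $\tI$. Its ring of invariants has $n$ free homogeneous generators over $\cO(H)$, so the orbit space is $\cS=H\times\CC^n$. The number $m$ of generators of the highest degree is called the codimension. It is unbounded in the classical series: for example, $m=l+1$ for $A_l^{(1,1)}$ and $m=l-3$ for $D_l^{(1,1)}$.

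An admissible triplet $(g,\zeta,L)$ determines a section $L^\perp$ of $Y\to H$ which is fixed by $g$. Satake \cite{Sat} defined good basic invariants by normalizing Taylor expansions along this section. They exist in every codimension. Under the assumptions that $m=1$ and that $L$ is of zero type, he identified them with the flat invariants of Saito \cite{SaII}, and expressed the Frobenius structure of \cite{SatF} by their Taylor coefficients \cite[Theorem 8.4, Corollary 9.6]{Sat}. He also observed that for $m>1$ they can depend on $L$.

Our aim is to extend this theorem to all elliptic root systems and all admissible triplets. We treat the center of the Taylor expansion as a variable, moving in the fixed locus of $g$. This gives a manifold $M$ of dimension
$$N=n+m,$$
which is also the number of vertices of the elliptic Dynkin diagram \cite[\S8]{SaI}. Every admissible triplet gives an embedding $\iota_L:\cS\to M$. We prove the following (Theorems \ref{main}, \ref{unit} and \ref{sharp}).
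\begin{enumerate}
\item The complement of at most $m$ hypersurfaces in $M$ has a generically semisimple Frobenius structure, independent of the triplet.
\item Basic invariants are good for $(g,\zeta,L)$ if and only if they are restrictions by $\iota_L$ of homogeneous flat functions.
\item The potential is $\cF_0-\frac12\sum_\rho\rho^2\log\rho$. Here $\cF_0$ is polynomial in the good basic invariants, and the $\rho$ are linear forms in those of the highest degree. There are no such forms if $m=1$, and $m-1$ or $m$ of them otherwise. Both parts are read off from Taylor coefficients.
\item The structure is locally determined by its Euler field and intersection form, provided that the unit is holomorphic along the fibers.
\item The dimension $N$ cannot be lowered. On $(\cS,\tI)$ itself, Satake's two assumptions are necessary as well as sufficient.
\end{enumerate}
The proofs do not use the classification of elliptic root systems.

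The main difficulty is that $M$ has $m$ flat coordinates of degree zero. Thus its flat pencil is not regular in the sense of Dubrovin \cite{Du2}. For $m=1$ the unit axiom supplies the missing structure constants, as in \cite{SatF}. For $m\geq2$ it does not, and these structure constants have poles. We obtain them from canonical coordinates, and we find their poles by means of a reflection group acting on the fixed locus of $g$.

The paper is arranged as follows. Section 2 recalls the known facts that we use. Section 3 defines $M$. Section 4 expresses its bilinear form by Taylor coefficients. Section 5 constructs the multiplication, and Section 6 determines its poles. Section 7 contains the main theorems. Appendix A works out type $A_l^{(1,1)}$.

\subsection{Related work}
The comparison of Taylor coefficients in Section 4 develops the method of \cite{SatC,Sat}. For finite reflection groups, Konishi and Minabe \cite{KM} expressed the potential by such coefficients. Our treatment of the fixed locus is modeled on Springer \cite{Sp} and Lehrer--Springer \cite{LS}, and our use of canonical coordinates on Dubrovin \cite{Du1}.

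An extra direction of opposite sign in the metric appears in Dubrovin--Zhang \cite{DZ} for affine Weyl groups and in Almeida \cite{Al1,Al2} for Jacobi groups of type $A$. In type $A_l^{(1,1)}$ our construction recovers a known Hurwitz Frobenius manifold \cite{Du1,Re}, which for $l=1$ is the one studied in \cite{Al1}. Bertola \cite{Be} constructed Frobenius structures from the orbit spaces of Jacobi groups of types $A$ and $B$ without extra variables. In higher codimension his flat coordinates are not a set of basic invariants.

\section{$W$-invariants and good basic invariants}

\subsection{Elliptic Weyl group and its invariants}
We follow the notation of \cite{Sat}. Let $F$ be a real vector space of dimension $l+2$, and $I$ a positive semi-definite form on it with $\rad=\RR a\oplus\RR\delta$. Let $R\subset F$ be an elliptic root system with marking $\RR a$. As in \cite{SaI,SatF}, the quotient $R/\RR a$ is understood to be reduced. The hyperbolic extension $\tF\supset F$ has dimension $l+3$ and carries a form $\tI$ which extends $I$ and has radical $\RR a$.

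The group $W$ is generated by the reflections of $\tF$ in the roots. It fixes $\rad$, preserves the root lattice, and acts on $F/\rad$ through a finite group. Put
$$Y=\{x\in\mathrm{Hom}_\RR(\tF,\CC)\mid \langle a,x\rangle=-2\pi\sqrt{-1},\ \mathrm{Re}\langle\delta,x\rangle>0\}.$$
Elements of $\tF$ are affine functions on $Y$, and $\delta$ maps $Y$ onto a half plane $H$. The form $\tI$ is a flat metric on $T^*Y$, whose dual metric we denote by $ds^2$. The zero set of a root is called a mirror. The complement of the mirrors is $Y^\reg$.

Let $E$ be the normalized Euler field, written $E_{\mathrm{norm}}$ in \cite{Sat}. We have $E=\tI(d\tau,\cdot)$ for a positive multiple $\tau$ of $\delta$, and we use $\tau$ as the coordinate on $H$. A function $f$ has degree $q$ if $Ef=qf$. Let $S^W$ be the graded algebra of $W$-invariant holomorphic functions on $Y$.

\begin{thm}[\cite{Lo,BS,KP,SaII}; see {\cite[\S\S2.3, 2.4, 3.1]{SatF}}]\label{chev}
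The $\cO(H)$-algebra $S^W$ is freely generated by homogeneous elements $x^1,\dots,x^n$, called basic invariants, of degrees $0<q_1\leq\dots\leq q_n=1$. The action of $W$ is properly discontinuous on $Y$ and free on $Y^\reg$. The map
$$\varpi=(\tau,x^1,\dots,x^n):Y\to\cS:=H\times\CC^n$$
identifies $Y/W$ with $\cS\setminus(H\times\{0\})$.
\end{thm}

In terms of the integral degrees $d_\alpha$ of \cite{Sat}, $q_\alpha=d_\alpha/d_n$. We put
$$m=\#\{\alpha\mid q_\alpha=1\},\qquad r=n-m,\qquad N=n+m.$$

\begin{lem}\label{descent}
\begin{enumerate}
\item Let $B\subset H\times\CC^k$ be open. Invariant holomorphic functions and $1$-forms on $Y\times_HB$ descend to holomorphic ones on $\cS\times_HB$. Homogeneous holomorphic functions on $\cS\times_HB$ lie in $\cO(B)[x^1,\dots,x^n]$.
\item The square $\Delta$ of the Jacobian of $\varpi$ is an element of $S^W$ of degree $2\sum q_\alpha$. Its divisor in $\cS$ is reduced, and $\varpi(Y^\reg)=\{\Delta\ne0\}$.
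\end{enumerate}
\end{lem}
\begin{proof}
At a general point of the mirror of a root $\xi$, the stabilizer is generated by the reflection, and the quotient map replaces the coordinate $\xi$ by $\xi^2$. So invariant functions and $1$-forms descend there, and $\Delta$ is a unit times $\xi^2$. The images of the other points of the mirrors have codimension at least $2$, as does $H\times\{0\}$. Hence Hartogs' theorem applies. Homogeneous functions are polynomial because all $q_\alpha$ are positive.
\end{proof}

\subsection{Admissible triplet and good basic invariants}
A triplet $(g,\zeta,L)$ is \emph{admissible} \cite[Definition 3.1]{Sat} if the following hold.
\begin{enumerate}
\item $g$ is a semisimple isometry of $\tF$ which fixes $\rad$ pointwise, and $(g-1)\tF\subset F$.
\item $\zeta$ is a root of unity of order $d_n$, and $g\cdot x^\alpha=\zeta^{d_\alpha}x^\alpha$ for all $\alpha$.
\item $L$ is a $g$-stable complement of $\rad$ in $\tF$ which contains no root.
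\end{enumerate}
It is of \emph{zero type} if $\tI|_L$ is degenerate. The common zero set $L^\perp\subset Y$ of $L$ is a section of $Y\to H$.

\begin{prop}[{\cite[Propositions 3.3, 3.4, 6.4, 6.5]{Sat}}]\label{adm}
Admissible triplets exist. For each of them, $L^\perp$ lies in $Y^\reg$ and is fixed pointwise by $g$, and the eigenvalues of $g$ on $L$ are $\zeta^{d_1},\dots,\zeta^{d_n}$.
\end{prop}

Give the weight $q_\alpha$ to the eigenvectors in $L\otimes\CC$ with eigenvalue $\zeta^{d_\alpha}$. A set of basic invariants is \emph{good} if, for each $\alpha$, the part of weight $q_\alpha$ of the Taylor series of $x^\alpha$ along $L^\perp$ belongs to $L\otimes\CC$. All good sets for a given triplet have the same $\CC$-span \cite[Definition 4.5, Proposition 5.2]{Sat}.

\section{Extended orbit space}
Let $(g,\zeta,L)$ be any admissible triplet.

\subsection{Fixed locus}
The form $I$ is positive definite on $L\cap F$. Write $L\cap F=L'\oplus V$ orthogonally, where $V$ is the subspace fixed by $g$. There is a unique $u\in L$ orthogonal to $L\cap F$ with $\tI(u,\tau)=1$, and it is fixed by $g$. Put $\kappa=\tI(u,u)$. The triplet is of zero type exactly when $\kappa=0$.

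By Proposition \ref{adm}, $\dim V=m-1$. Take an orthonormal basis $y_1,\dots,y_{m-1}$ of $V$. Eigenspaces of $g$ with inverse eigenvalues are dual to each other. Hence $q_\alpha+q_{r+1-\alpha}=1$ for $1\le\alpha\le r$, and $L'\otimes\CC$ has a basis $z^1,\dots,z^r$ with
$$g\cdot z^\alpha=\zeta^{d_\alpha}z^\alpha,\qquad \tI(z^\alpha,z^\beta)=\delta_{\alpha+\beta,r+1}.$$
In particular $\deg\Delta=r+2m=N$. The functions $\tau,z^1,\dots,z^r,y,u$ are coordinates on $Y$, in which $E=\p/\p u$. Put
$$X=Y^g=\{z^1=\dots=z^r=0\},\qquad Z=\{x^1=\dots=x^r=0\}\subset\cS.$$
Both have dimension $m+1$, and $Z$ does not depend on the triplet. Let $X^\reg=X\cap Y^\reg$ and $W_X=\{h\in W\mid hX=X\}$.

\begin{prop}\label{springer}
The fixed loci of any two admissible triplets are $W$-translates of each other. The map $\varpi$ induces an isomorphism $X/W_X\simeq Z\setminus(H\times\{0\})$.
\end{prop}
\begin{proof}
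For $\alpha\leq r$ we have $\zeta^{d_\alpha}\neq1$, so $\varpi(X)\subset Z$. Put $Z^\reg=Z\cap\{\Delta\neq0\}$. Then $\varpi^{-1}(Z^\reg)$ is a principal $W$-covering of the connected manifold $Z^\reg$. The submanifold $X^\reg$ is nonempty, connected, closed and of full dimension in it. So it is a connected component. The group $W$ permutes the components transitively. This proves the first assertion and gives $X^\reg/W_X\simeq Z^\reg$.

The translates $hX$ are irreducible components of $\varpi^{-1}(Z)$, so they form a locally finite family. Hence $\varpi(X)$ is closed in $Z\setminus(H\times\{0\})$. As it contains $Z^\reg$, it is the whole of this set. The map $X/W_X\to Z$ is open, since it has discrete fibers and the dimensions agree. It is injective over a dense open set, hence injective. A holomorphic bijection from a reduced space onto a manifold is an isomorphism.
\end{proof}

\subsection{The space $M$}
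\begin{defn}
Let $\CC$ act diagonally by the flow of $E$, and put
$$\hY=(Y\times_HX^\reg)/\CC,\qquad M=(\cS\times_HX^\reg)/\CC.$$
We write $[x,\xi]$ for the class of $(x,\xi)$. We let $W$ and $E$ act through the first factor. We define the vector field $e$ on $M$ by
\begin{equation}\label{e}
e=\sum_{\alpha>r}x^\alpha(\xi)\frac{\p}{\p x^\alpha}\quad\text{at }[x,\xi].
\end{equation}
We define $\iota_L:\cS\to M$ by $\iota_L(x)=[x,\xi]$, where $\xi\in L^\perp$ lies over $\tau(x)$.
\end{defn}

The field \eqref{e} is invariant under the diagonal flow. It does not depend on the basic invariants, since an invariant of degree $1$ is linear in $x^{r+1},\dots,x^n$ up to a polynomial in $x^1,\dots,x^r$.

Let $\sigma(\tau,w)$ be the point of $X$ with $y=w$ and $u=0$, and put
$$B=\{(\tau,w)\in H\times\CC^{m-1}\mid\sigma(\tau,w)\in X^\reg\}.$$
This is a connected dense open set containing $H\times\{0\}$. Using representatives with $\xi=\sigma(\tau,w)$, we get
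$$\hY=Y\times_HB,\qquad M=B\times\CC^n,\qquad \iota_L(\cS)=\{w=0\}.$$

We have $ds^2|_X=2\,d\tau\,du-\kappa\,d\tau^2+\sum dy_i^2$. So the kernel of the form $\mathrm{pr}_1^*ds^2-\mathrm{pr}_2^*ds^2$ on $Y\times_HX$ is tangent to the diagonal flow, and this form descends to the flat metric $ds^2+\kappa\,d\tau^2-\sum dw_i^2$ on $\hY$. Its dual is
\begin{equation}\label{Ihat}
\hI=\tI-\kappa\,E\otimes E-\sum_{i=1}^{m-1}\frac{\p}{\p w_i}\otimes\frac{\p}{\p w_i}.
\end{equation}
By Lemma \ref{descent}, $\hI$ descends to a holomorphic bilinear form on $T^*M$.

The data $(M,\hI,E,e)$ depend only on $X$. For $h\in W$, the map $[x,\xi]\mapsto[x,h\xi]$ identifies the data for $X$ with those for $hX$. By Proposition \ref{springer}, they are therefore independent of the triplet up to isomorphism.

\section{Taylor coefficients and the bilinear form}

\subsection{Good basic invariants on $M$}
From now on Greek indices run from $1-m$ to $n$ unless stated otherwise, and Latin indices from $1$ to $m-1$. We complete $z^1,\dots,z^r$ to affine coordinates on $\hY$ by
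$$z^{-i}=w_i,\qquad z^0=\tau,\qquad z^{n-i}=y_i-w_i,\qquad z^n=u.$$
Put $q_\alpha=0$ for $\alpha\leq0$. Let $\alpha\mapsto\alpha^*$ be the involution with $0^*=n$, $(-i)^*=n-i$, and $\alpha^*=r+1-\alpha$ for $1\leq\alpha\leq r$. Then $q_\alpha+q_{\alpha^*}=1$. By \eqref{Ihat},
\begin{equation}\label{Iz}
\hI(dz^\alpha,dz^\beta)=\eta^{\alpha\beta}-\epsilon^{\alpha\beta},
\end{equation}
where $\eta^{\alpha\beta}=\delta_{\alpha^*,\beta}$, and $\epsilon^{\alpha\beta}$ is $1$ if $\alpha=\beta<0$ and $0$ otherwise.

Put $\hS=\cO(B)[x^1,\dots,x^n]$. The diagonal $\{z^1=\dots=z^n=0\}\subset\hY$ is a copy of $B$. Elements of $\hS$ have Taylor series along it in $\cO(B)[[z^1,\dots,z^n]]$. We give $z^\alpha$ the weight $q_\alpha$, and write $O(q)$ for a series all of whose terms have weight at least $q$. The action of $g$ on the first factor shows that, in the series of an element of degree $q$, all weights are congruent to $q$ modulo $\ZZ$.

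\begin{prop}\label{good}
There are free generators $t^1,\dots,t^n$ of $\hS$ over $\cO(B)$, of degrees $q_1,\dots,q_n$, such that
\begin{equation}\label{taylor}
t^\alpha=\delta^\alpha_n+z^\alpha+f^\alpha(z)+O(q_\alpha+2),
\end{equation}
where $f^\alpha\in\cO(B)[z^1,\dots,z^n]$ has weight $q_\alpha+1$. Their restrictions by $\iota_L$ are good basic invariants for $(g,\zeta,L)$. Moreover
\begin{equation}\label{fn}
e=\frac{\p}{\p t^n},\qquad \frac{\p f^\alpha}{\p z^n}=q_\alpha z^\alpha .
\end{equation}
\end{prop}
\begin{proof}
In this proof $1\le\alpha,\beta\le n$. We have
$$x^\alpha=x^\alpha(\sigma)+\psi^\alpha(z)+O(q_\alpha+1),$$
where $\psi^\alpha$ has weight $q_\alpha$, and $x^\alpha(\sigma)=0$ unless $q_\alpha=1$. The linear part of $\psi=(\psi^\alpha)$ is the matrix $(\p x^\alpha/\p z^\beta)$ at $\sigma$, which is invertible because $\sigma$ is regular. The nonlinear terms of $\psi^\alpha$ involve only variables of weight less than $q_\alpha$. So $\psi$ has a weighted homogeneous polynomial inverse $P=(P^\alpha)$ over $\cO(B)$.

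Put $t^\alpha=P^\alpha(x)$. Variables of weight $1$ occur only in the linear terms of $P^\alpha$. Therefore
$$t^\alpha-P^\alpha(x(\sigma))=P^\alpha(x-x(\sigma))=z^\alpha+O(q_\alpha+1).$$
The identity $Et^\alpha=q_\alpha t^\alpha$ reads $\p t^\alpha/\p z^n=q_\alpha t^\alpha$. Its part of weight $0$ gives $P^\alpha(x(\sigma))=\delta_n^\alpha$, which proves \eqref{taylor}. Its part of weight $q_\alpha$ gives the second formula in \eqref{fn}. From $x=\psi(t)$ we get $\p x^\alpha/\p t^n=(Ex^\alpha)(\sigma)=x^\alpha(\sigma)$, which is the first formula. On $w=0$ the functions $z^1,\dots,z^n$ form a basis of $L\otimes\CC$, so \eqref{taylor} gives goodness.
\end{proof}

For $\alpha\leq0$ put $t^\alpha=z^\alpha$ and $f^\alpha=0$, so that \eqref{taylor} and \eqref{fn} hold for all $\alpha$. The $N$ functions $t^\alpha$ are global coordinates on $M$. We write $\p_\alpha=\p/\p t^\alpha$ and $\p^\alpha=\p_{\alpha^*}$, so that $E=\sum q_\alpha t^\alpha\p_\alpha$. We use the same symbols for the corresponding derivatives of a polynomial in $z$. When no argument is shown, $f^\alpha$ means the element of $\hS$ obtained by substituting $t$ for $z$:
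\begin{equation}\label{fdef}
f^\alpha=\sum_{\substack{b\in\ZZ_{\geq0}^n\\ q_1b_1+\dots+q_nb_n=q_\alpha+1}}
\frac1{b!}\left.\frac{\p^bt^\alpha}{\p z^b}\right|_{B}(t^1)^{b_1}\cdots(t^n)^{b_n}.
\end{equation}

\begin{lem}\label{compare}
Let $h=h(t)\in\hS$ have degree $q$, and suppose that its Taylor series is $O(q)$. Then $eh=0$, and the part of weight $q$ of the series is $h(z)$.
\end{lem}
\begin{proof}
We may assume $h\ne0$. Put $\bar t^\alpha=t^\alpha-\delta^\alpha_n$. Then $h(t)=\sum_k(e^kh)(\bar t\,)/k!$. Let $k$ be maximal with $e^kh\neq0$. By \eqref{taylor}, the lowest part of the series is $(e^kh)(z)/k!$, of weight $q-k$. Hence $k=0$.
\end{proof}

\subsection{Bilinear form and its connection}
Let $\widehat\nabla$ be the Levi-Civita connection of $\hI$ on $\hY$. For a $1$-form $\omega$ put $\Gamma^\beta\omega=\widehat\nabla_{\hI(\omega,\cdot)}dt^\beta$, and write
$$I^{\alpha\beta}=\hI(dt^\alpha,dt^\beta),\qquad \Gamma^\beta dt^\alpha=\sum_\gamma\Gamma^{\alpha\beta}_\gamma dt^\gamma.$$
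By Lemma \ref{descent}, $I^{\alpha\beta}$ and $\Gamma^{\alpha\beta}_\gamma$ lie in $\hS$. Their degrees are $q_\alpha+q_\beta$ and $q_\alpha+q_\beta-q_\gamma$.

\begin{thm}\label{bilinear}
We have
$$I^{\alpha\beta}=\p^\alpha f^\beta+\p^\beta f^\alpha-\epsilon^{\alpha\beta},\qquad
eI^{\alpha\beta}=\eta^{\alpha\beta},\qquad
\Gamma^{\alpha\beta}_\gamma=\p^\alpha\p_\gamma f^\beta.$$
\end{thm}
\begin{proof}
By \eqref{taylor},
$$\frac{\p t^\alpha}{\p z^\mu}=\delta^\alpha_\mu+(\p_\mu f^\alpha)(z)+O(q_\alpha-q_\mu+2).$$
Note that $q_\mu+q_\nu=1$ if $\eta^{\mu\nu}\neq0$, and $q_\mu+q_\nu=0$ if $\epsilon^{\mu\nu}\neq0$. So \eqref{Iz} and the chain rule give
$$I^{\alpha\beta}=\eta^{\alpha\beta}+(\p^\alpha f^\beta+\p^\beta f^\alpha)(z)-\epsilon^{\alpha\beta}+O(q_\alpha+q_\beta+1).$$
The element $I^{\alpha\beta}-\eta^{\alpha\beta}t^n$ has degree $q_\alpha+q_\beta$, and its series is $O(q_\alpha+q_\beta)$. Applying Lemma \ref{compare} to it gives the first two formulas.

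The inverse Jacobian matrix is $\p z^\lambda/\p t^\gamma=\delta^\lambda_\gamma+O(q_\lambda-q_\gamma+1)$. Hence
\begin{align*}
\Gamma^{\alpha\beta}_\gamma
&=\sum_{\mu,\nu,\lambda}(\eta^{\mu\nu}-\epsilon^{\mu\nu})
\frac{\p t^\alpha}{\p z^\mu}\frac{\p^2t^\beta}{\p z^\nu\p z^\lambda}\frac{\p z^\lambda}{\p t^\gamma}\\
&=(\p^\alpha\p_\gamma f^\beta)(z)+O(q_\alpha+q_\beta-q_\gamma+1).
\end{align*}
Lemma \ref{compare} gives the third formula.
\end{proof}

\section{Construction of the multiplication}

\subsection{Canonical coordinates}
A Frobenius structure consists of a flat holomorphic metric $J$, a commutative associative multiplication $\circ$ on the tangent bundle with a flat unit $e$, and an Euler field $E$. One requires that the tensor $c(\xi_1,\xi_2,\xi_3)=J(\xi_1\circ\xi_2,\xi_3)$ and its covariant derivative be totally symmetric, that $\Lie_E(\circ)=\circ$, and that $\Lie_EJ$ be a constant multiple of $J$.

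We identify vectors and covectors by $J$, and write $J^*$ for the dual metric. The intersection form is $c(E,\cdot,\cdot)$ on covectors. Since $e$ preserves $J$ and $\circ$, and $[e,E]=e$, the intersection form $I'$ of any Frobenius structure satisfies
\begin{equation}\label{general}
\Lie_eI'=J^*,\qquad \Lie_e\Lie_eI'=0.
\end{equation}
We use the following criterion \cite[Theorem 2.15]{He}. Suppose that locally the coordinate vector fields of some chart are orthogonal idempotents, that $J$ is diagonal in this chart, and that $J(e,\cdot)$ is closed. Then the covariant derivative of $c$ is totally symmetric.

On $M$ we define a flat metric $J$ and an endomorphism $U$ of $T^*M$ by
$$J^*(dt^\alpha,dt^\beta)=\eta^{\alpha\beta},\qquad J^*(U\omega,\omega')=\hI(\omega,\omega').$$
Then $dt^\alpha$ is identified with $\p^\alpha$, and $d\tau$ with $e$. Let $M'$ be the set where $U$ has $N$ distinct eigenvalues $\lambda_1,\dots,\lambda_N$.

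\begin{lem}\label{canonical}
The set $M'$ is the complement of a proper analytic subset of $M$. The eigenvalues are local coordinates on $M'$, and
$$U\,d\lambda_s=\lambda_s\,d\lambda_s,\qquad e\lambda_s=1,\qquad E\lambda_s=\lambda_s\qquad(1\le s\le N).$$
Every $\Gamma^\beta$ is diagonal in the basis $d\lambda_1,\dots,d\lambda_N$.
\end{lem}
\begin{proof}
By Theorem \ref{bilinear}, the matrix $U-t^n\,\mathrm{id}$ does not depend on $t^n$. So $\det U$ is monic of degree $N$ in $t^n$, and $\det(U-\lambda)$ is obtained from it by replacing $t^n$ with $t^n-\lambda$. On the other hand, $\det U$ is a unit times $\Delta$, so its divisor is reduced. Hence its discriminant in $t^n$ is not identically zero. This proves the first assertion and $e\lambda_s=1$. The homogeneity of $\det U$ gives $E\lambda_s=\lambda_s$.

The operator $\Gamma^\beta$ is symmetric for $\hI$, because the Hessian $\widehat\nabla dt^\beta$ is symmetric. It is symmetric for $J^*$, because $J^*(\Gamma^\beta dt^\alpha,dt^\gamma)=\p^\alpha\p^\gamma f^\beta$. Therefore it commutes with $U$.

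Let $\omega=\sum\omega_\alpha dt^\alpha$ be an eigenvector of $U$ for $\lambda_s$ with $J^*(\omega,\omega)=1$. It is an eigenvector of each $\Gamma^\beta$. Since $\p_\gamma I^{\alpha\beta}=\Gamma^{\alpha\beta}_\gamma+\Gamma^{\beta\alpha}_\gamma$, the formula for the variation of a simple eigenvalue gives
$$d\lambda_s=\sum_{\alpha,\beta}\omega_\alpha\omega_\beta\,dI^{\alpha\beta}=2\sum_\beta\omega_\beta\Gamma^\beta\omega\in\CC\omega.$$
As $e\lambda_s=1$, this covector is nonzero. So the $d\lambda_s$ form an eigenbasis.
\end{proof}

\begin{prop}\label{frob}
There is a Frobenius structure on $M'$ with metric $J$, unit $e$, Euler field $E$ and intersection form $\hI$. On any open subset of $M'$, it is the only one with these $e$, $E$ and $\hI$. It satisfies
\begin{equation}\label{structure}
c(\p^\alpha,\p_\beta,\p_\gamma)=q_\alpha^{-1}\p_\beta\p_\gamma f^\alpha\qquad(1\leq\alpha\leq n).
\end{equation}
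\end{prop}
\begin{proof}
Declare the fields $\p/\p\lambda_s$ to be orthogonal idempotents. By Lemma \ref{canonical}, the unit is $e$ and $E=\sum\lambda_s\p/\p\lambda_s$. Thus $\Lie_E(\circ)=\circ$. The metric $J$ is diagonal in these coordinates because $U$ is symmetric, and $J(e,\cdot)=d\tau$ is closed. So the criterion above applies. Also $e$ is flat and $\Lie_EJ=J$. Multiplication by $E$ is $U$, so the intersection form is $\hI$.

For uniqueness, \eqref{general} determines the metric, and then $\hI$ determines multiplication by $E$. The powers $e,E,E\circ E,\dots$ span the tangent spaces of $M'$, so the multiplication is determined.

Since $\Gamma^\alpha$ is diagonal in the basis of idempotents, it is multiplication by its value on the unit $d\tau$. By Theorem \ref{bilinear} and \eqref{fn}, this value is $d(\p_nf^\alpha)=q_\alpha dt^\alpha$. Now \eqref{structure} follows from Theorem \ref{bilinear}.
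\end{proof}

\subsection{The remaining structure constants}
Put $p_i=t^{n-i}$. The field $\p_{p_i}=\p/\p p_i$ is identified with $dw_i$. Formula \eqref{structure} and the unit give all components of $c$ except
$$\Phi_{ijk}=c(\p_{p_i},\p_{p_j},\p_{p_k}).$$
In particular, all the other components lie in $\hS$.

\begin{prop}\label{F0}
\begin{enumerate}
\item Locally over $B$ there is a polynomial $\cF_0$ of degree $2$ in $t^1,\dots,t^n$, for the grading by $E$, such that
\begin{equation}\label{dF}
\p^\alpha\cF_0=\frac{f^\alpha}{q_\alpha}\quad(1\leq\alpha\leq n),\qquad \p_n\cF_0=\frac12\sum_\beta t^\beta t^{\beta^*}.
\end{equation}
Its third derivatives in $p$ vanish. Its other third derivatives are the corresponding components of $c$.
\item The $\Phi_{ijk}$ are rational functions of $p$ alone, homogeneous of degree $-1$. The tensor $\p_{p_h}\Phi_{ijk}$ is totally symmetric, and
\begin{equation}\label{eulerphi}
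\sum_kp_k\Phi_{ijk}=-\delta_{ij}.
\end{equation}
\end{enumerate}
\end{prop}
\begin{proof}
(i) Write \eqref{dF} as $\p^\alpha\cF_0=h^\alpha$ for $0\leq\alpha\leq n$. Then $c(\p^\alpha,\p_\beta,\p_\gamma)=\p_\beta\p_\gamma h^\alpha$. By the symmetry of $c$, the function $\p^\beta h^\alpha-\p^\alpha h^\beta$ is constant for $0\le\alpha<\beta\le n$. Its degree $q_\alpha+q_\beta$ is positive, so it vanishes. Thus $\sum_{\alpha=0}^nh^\alpha dt^{\alpha^*}$ is closed for fixed $p$. We integrate it, starting from $t^1=\dots=t^r=t^n=0$ over a chosen point of $B$. The result is a polynomial of degree $2$. Its third derivatives in $p$ have negative degree and vanish.

(ii) The component $c(\p_\alpha,\p_\beta,\p_\gamma)$ has degree $2-q_\alpha-q_\beta-q_\gamma$. Suppose that $t^\mu$ is not one of the $p_i$. Then $c(\p_\mu,\p_{p_j},\p_{p_k})\in\hS$ has degree $-q_\mu$. It is therefore independent of $p$, and it is zero if $q_\mu>0$. The symmetry of the covariant derivative of $c$ gives $\p_\mu\Phi_{ijk}=0$ and the symmetry of $\p_{p_h}\Phi_{ijk}$.

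Each $\p_\alpha$ is a combination of powers of $E$ with coefficients in the fraction field of $\hS$. So $\Phi_{ijk}$ lies in this field, and is rational in $p$. Finally, \eqref{eulerphi} is the identity $c(E,\p_{p_i},\p_{p_j})=\hI(dw_i,dw_j)$.
\end{proof}

\section{Logarithmic part of the potential}
In this section $m\geq2$, and we fix $\tau\in H$.

\subsection{Reflections of the fixed locus}
The fiber $X_\tau$ has coordinates $(y,u)$. On it we write
$$(x^{r+1},\dots,x^n)=\Theta(y,u)=e^u\theta(y).$$
By Proposition \ref{springer}, $\Theta:X_\tau\to\CC^m\setminus\{0\}$ is the quotient by $W_X$. The action is affine and commutes with translations of $u$. It is faithful, since $X_\tau$ contains regular points. On the coordinates $y$ it has real orthogonal linear parts. These form a finite group $G\subset O(m-1,\RR)$.

\begin{lem}\label{G}
The group $W_X$ is generated by reflections of $X_\tau$, and these have order $2$. The group $G$ acts irreducibly on $\CC^{m-1}$ and preserves the tensor $\Phi$.
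\end{lem}
\begin{proof}
Let $W'$ be the normal subgroup generated by the complex reflections in $W_X$. The quotient $X_\tau/W_X$ is smooth, so every stabilizer lies in $W'$ by the Chevalley--Shephard--Todd theorem. Hence $X_\tau/W'\to\CC^m\setminus\{0\}$ is a connected unramified covering with group $W_X/W'$. The base is simply connected, so $W'=W_X$. A complex reflection in $W_X$ fixes $\p/\p u$. Its nontrivial eigenvalue is thus the only nontrivial eigenvalue of a real orthogonal matrix, and equals $-1$.

Dividing by the translations of $u$, we get a homeomorphism $\CC^{m-1}/W_X\simeq\mathbb P^{m-1}$. The elements of $W_X$ acting trivially on $F/\rad$ form a normal subgroup of finite index. They act on $\CC^{m-1}$ by translations, and these form a discrete group because $W$ preserves the root lattice. So $\mathbb P^{m-1}$ is the quotient of a compact complex torus by a finite group with linear parts $G$. The $G$-invariant Hermitian forms then inject into $H^2(\mathbb P^{m-1},\RR)=\RR$. Hence $G$ is irreducible.

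An element $h\in W_X$ acts on $M$ by $[x,\xi]\mapsto[x,h\xi]$. It preserves $\hI$, $E$ and $e$, and hence the Frobenius structure. Let $\bar h\in G$ be its linear part. The forms $dw_i$ transform by $\bar h$ modulo $d\tau$, so the fields $\p_{p_i}$ transform by $\bar h$ modulo $e$. The $p_i$ are the flat functions of degree $1$ with $ep_i=0$ and $J^*(dp_i,dw_j)=\delta_{ij}$, so they also transform by $\bar h$. Since $c(e,\cdot,\cdot)=J$ vanishes on the span of $e$ and the $\p_{p_i}$, the tensor $\Phi$ is invariant.
\end{proof}

A reflection in $W_X$ has a fixed hyperplane $\ell(y)=0$, where $\ell(y)=\sum b_iy_i+\mathrm{const}$ and $b$ is a real unit vector. We call $b$ a \emph{normal}, and write $s_b\in G$ for the linear part. By Lemma \ref{G}, the normals span $\CC^{m-1}$ and cannot be split into two nonempty mutually orthogonal sets.

Consider the second Taylor coefficients
$$A^k_{ij}(w)=\p_{p_i}\p_{p_j}f^{n-k}=c(\p_{w_k},\p_{p_i},\p_{p_j}),$$
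where $\p_{w_k}=\p_{-k}$. Put also $A^0_{ij}=\p_{p_i}\p_{p_j}f^n$.

\begin{lem}\label{wall}
Let $w_0$ be a general point of the hyperplane $\ell=0$. Near $w_0$, the functions $\ell A^k_{ij}$ are holomorphic. Their values at $w_0$ are $b_kK_{ij}$, where $K(p)=\sum K_{ij}p_ip_j$ is a nonzero $s_b$-invariant quadratic form.
\end{lem}
\begin{proof}
Subscripts on $\theta$ denote derivatives. On $z^1=\dots=z^r=0$, the functions $t^1,\dots,t^r$ vanish. There the relation $x=\psi(t)$ from Proposition \ref{good} reads
$$e^u\theta(y)=t^n\theta(w)+\sum_kp_k\theta_k(w).$$
Differentiating twice in $y$ at $y=w$, $u=0$ gives
\begin{equation}\label{theta}
\theta_{ij}=A^0_{ij}\theta+\sum_kA^k_{ij}\theta_k.
\end{equation}

The stabilizer of $(w_0,0)$ is generated by the reflection. So near this point $\Theta$ is the map which squares the coordinate $\ell$, followed by a local isomorphism. Its Jacobian $\det(\theta,\theta_1,\dots,\theta_{m-1})$ has a simple zero along $\ell=0$. There the kernel of $d\Theta$ is spanned by the $(-1)$-eigenvector $v=b_0\,\p/\p u+\sum b_k\,\p/\p y_k$ of the reflection, and $v^2\Theta$ is not in the image of $d\Theta$. By Cramer's rule, the coefficients in \eqref{theta} have at most simple poles, with residues in the kernel. Thus
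$$A^k_{ij}=\ell^{-1}b_kK_{ij}(w)+\text{holomorphic}\qquad(0\le k\le m-1),$$
with $K_{ij}(w)$ holomorphic. Put $K_{ij}=K_{ij}(w_0)$.

Let $\varphi\neq0$ be a linear form on $\CC^m$ which kills the image of $d\Theta$ at $(w_0,0)$. The function $\varphi(v\Theta)/\ell$ has a nonzero limit $C$ at this point. Applying $\varphi$ to \eqref{theta} gives $\varphi(\theta_{ij}(w_0))=CK_{ij}$. The Hessian of $\varphi\circ\Theta$ at its critical point $(w_0,0)$ is nonzero, is invariant under the reflection, and has $\p/\p u$ in its kernel. Hence $K$ is nonzero and $s_b$-invariant.
\end{proof}

For each normal $b$ we fix one such quadratic form and call it $K_b$.

\subsection{Determination of $\Phi$}
\begin{thm}\label{log}
There is a finite set $\cP$ of pairwise nonproportional linear forms $\rho(p)=\sum\rho_ip_i$ such that
\begin{equation}\label{phi}
\Phi_{ijk}=-\sum_{\rho\in\cP}\frac{\rho_i\rho_j\rho_k}{\rho(p)},\qquad \sum_{\rho\in\cP}\rho(p)^2=\sum_ip_i^2.
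\end{equation}
Either $\#\cP=m-1$ and the forms are orthonormal, or $\#\cP=m\ge3$ and their sum is zero for a suitable choice of signs. Up to scalars, the elements of $\cP$ are exactly the linear factors of the forms $K_b$. The second equation in \eqref{phi} determines the scalars up to sign.
\end{thm}
\begin{proof}
\emph{Step 1. Two consequences of associativity.}
The expression
\begin{equation}\label{wdvv}
\sum_\mu c(\xi_1,\xi_2,\p_\mu)\,c(\p^\mu,\xi_3,\xi_4)
\end{equation}
is totally symmetric. Fix a normal $b$, and put $K=K_b$ and $\Psi_{ij}=\sum_kb_k\Phi_{ijk}$.

First take all four arguments among the $\p_{p_i}$. The terms with $0\leq\mu\leq r$ or $\mu=n$ contain a factor in $\hS$ of negative degree, so they vanish. Hence $\sum_k(\Phi_{ijk}A^k_{i'j'}+A^k_{ij}\Phi_{i'j'k})$ is totally symmetric. Multiply by $\ell(w)$ and let $w\to w_0$. Since $\Phi$ does not depend on $w$, Lemma \ref{wall} shows that
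\begin{equation}\label{W1}
\Psi\otimes K+K\otimes\Psi\ \text{ is totally symmetric.}
\end{equation}

Next put $D=\sum b_k\p_{w_k}$. For the arguments $(\p_{p_i},D,\p_{p_j},D)$, the expression \eqref{wdvv} lies in $\hS$. Compare with $(\p_{p_i},\p_{p_j},D,D)$ and use \eqref{structure}. This gives $\sum_k\Phi_{ijk}D^2f^{n-k}\in\hS$. Setting $t^1=\dots=t^r=t^n=0$, we find that
$$\sum_{k,i',j'}\Phi_{ijk}(p)\,(D^2A^k_{i'j'})(w)\,p_{i'}p_{j'}$$
is a linear form in $p$ for each regular $w$. As $w\to w_0$, we have $\ell^3D^2A^k_{i'j'}\to2b_kK_{i'j'}$. A limit of linear forms is linear, so
\begin{equation}\label{W2}
K(p)\,\Psi_{ij}(p)\ \text{ is a polynomial.}
\end{equation}

\emph{Step 2. The poles lie on hyperplanes.}
Let $\rho$ be an irreducible homogeneous polynomial along whose zero set $\Phi$ has a pole, of order $\nu_\rho\geq1$. At a general point of $\rho=0$, put $\phi=\rho^{\nu_\rho}\Phi$ and $\xi=d\rho$. The leading pole of $\p_{p_h}\Phi_{ijk}$ shows that $\xi\otimes\phi$ is totally symmetric. Hence $\phi$ is a nonzero multiple of $\xi^{\otimes3}$.

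Since the normals span, there is a normal $b$ with $\xi(b)\neq0$ at general points of $\rho=0$. For any such $b$, the tensor $\Psi$ has a pole of order exactly $\nu_\rho$, with leading coefficient proportional to $\xi\otimes\xi$. By \eqref{W1}, $\xi\otimes\xi\otimes K+K\otimes\xi\otimes\xi$ is totally symmetric. Evaluate it on $(b,b,v,v)$ and on $(b,v,b,v)$ with $\xi(v)=0$. We get $K(v)=0$, so $\xi$ is a linear factor of $K$. There are at most two such factors up to scalars, and $\xi(p)=0$ by Euler's identity. Thus $\rho=0$ is contained in two hyperplanes, and $\rho$ is linear.

Let $\cP$ be the set of these linear forms, one for each polar hyperplane. By \eqref{W2}, for every normal $b$,
\begin{equation}\label{divides}
\prod_{\rho\in\cP,\ \rho(b)\neq0}\rho^{\nu_\rho}\quad\text{divides}\quad K_b.
\end{equation}

\emph{Step 3. The poles are simple.}
For $m=2$, \eqref{eulerphi} gives $\Phi_{111}=-1/p_1$. Let $m\geq3$ and suppose that $\nu_\rho\geq2$. Let $b$ be a normal with $\rho(b)\neq0$. By \eqref{divides}, all other forms in $\cP$ vanish on $b$, so they are fixed by $s_b$. Since $\Phi$ is $G$-invariant, $s_b$ preserves the line $\CC\rho$. As $\rho(b)\ne0$, the form $\rho$ is proportional to $\sum b_ip_i$. So every normal is parallel or orthogonal to $\rho$. This contradicts the irreducibility of $G$.

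The rational $1$-form $\sum_k\Phi_{ijk}dp_k$ is closed and has simple poles, so its residues are constant. After rescaling $\rho$, the polar part of $\Phi$ along $\rho=0$ is therefore $-\rho^{\otimes3}/\rho(p)$. This fixes $\rho$ up to sign. Subtracting all polar parts leaves a polynomial of degree $-1$, which is zero. This proves the first equation in \eqref{phi}, and \eqref{eulerphi} gives the second.

\emph{Step 4. The configuration.}
By \eqref{phi}, $p\mapsto(\rho(p))_\rho$ is an isometric embedding of $\CC^{m-1}$ in $\CC^\cP$. By \eqref{divides}, the image of a normal has one or two nonzero coordinates. Join $\rho$ and $\rho'$ by an edge if some normal has support $\{\rho,\rho'\}$. Every vertex is in the support of a normal, and normals supported in different components are orthogonal. So the graph is connected. The edges of a spanning tree give $\#\cP-1$ linearly independent normals. Hence $m-1\leq\#\cP\leq m$. If $\#\cP=m-1$, the forms are orthonormal.

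Suppose that $\#\cP=m$, so that $m\geq3$, and let $\sum c_\rho\rho=0$ be a nontrivial relation. If $b$ has support $\{\rho,\rho'\}$, then $s_b$ permutes the lines $\CC\rho$ and $\CC\rho'$. It cannot preserve both, because both would then be parallel to $b$. The invariance of $\Phi$ gives $\rho'=\pm\rho\circ s_b$. So $\rho'(b)=\pm\rho(b)$, and evaluating the relation at $b$ gives $c_{\rho'}=\pm c_\rho$. By connectedness, signs can be chosen so that $\sum\rho=0$.

Finally, if $b$ has support $\{\rho,\rho'\}$, then $K_b$ is proportional to $\rho\rho'$. If it has support $\{\rho\}$, then $\rho\circ s_b=-\rho$ and $\rho$ divides the $s_b$-invariant form $K_b$. So $K_b$ is proportional to $\rho^2$. In both configurations the squares $\rho^2$ are linearly independent, which proves the last assertion.
\end{proof}

\section{Frobenius manifold}

\subsection{Good basic invariants and Frobenius structure}
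Put $\cP=\emptyset$ if $m=1$. In all cases put
$$M^\circ=M\setminus\bigcup_{\rho\in\cP}\{\rho(p)=0\}.$$

\begin{thm}\label{main}
Let $R$ be a marked elliptic root system of any codimension $m$.
\begin{enumerate}
\item There is a unique Frobenius structure on $M^\circ$ with unit $e$, Euler field $E$ and intersection form $\hI$. It is generically semisimple and, up to isomorphism, independent of the admissible triplet. Its metric extends to $M$, while its multiplication extends to no larger open subset of $M$.
\item Let $(g,\zeta,L)$ be any admissible triplet. A set of basic invariants is good for $(g,\zeta,L)$ if and only if it consists of restrictions by $\iota_L$ of homogeneous flat functions on $M$.
\item The functions $t^\alpha$ are flat coordinates, and $J(\p_\alpha,\p_\beta)=\delta_{\alpha^*,\beta}$. We have $c(\p_\alpha,\p_\beta,\p_\gamma)=\p_\alpha\p_\beta\p_\gamma\cF$ for the locally defined potential
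$$\cF=\cF_0-\frac12\sum_{\rho\in\cP}\rho(p)^2\log\rho(p).$$
Here $\cF_0$ is given by the Taylor coefficients \eqref{fdef} through \eqref{dF}. The set $\cP$ is given by the residues of the second Taylor coefficients through Lemma \ref{wall} and Theorem \ref{log}.
\end{enumerate}
\end{thm}
\begin{proof}
On $M'$, statement (iii) follows from Proposition \ref{F0} and Theorem \ref{log}. It shows that $c$ is holomorphic on $M^\circ$ and has a pole along each $\rho=0$. The axioms and the uniqueness in Proposition \ref{frob} extend to $M^\circ$ by continuity. The data $(M,\hI,E,e)$ are independent of the triplet by Section 3. This proves (i) and (iii).

For (ii), use the coordinates attached to the given triplet. The flat functions of degree $q>0$ are the constant linear combinations of the $t^\alpha$ with $q_\alpha=q$. Now apply Proposition \ref{good} and the fact that all good sets have the same span.
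\end{proof}

\begin{rmk}\label{rem}
For $m=1$ we have $M^\circ=\cS$ and $\hI=\tI-\kappa E\otimes E$. The case $\kappa=0$ is the theorem of \cite{Sat}. For $m\geq2$, Theorem \ref{bilinear} describes how the good basic invariants vary with the center of expansion: when the point of $Y$ is kept fixed,
$$\frac{\p t^\alpha}{\p w_i}=-\hI(dw_i,dt^\alpha)=-\p_{p_i}f^\alpha\qquad(1\le\alpha\le n).$$
\end{rmk}

\subsection{Uniqueness of the unit}
The next theorem shows that the choice \eqref{e} is forced. For $m=1$ and $\kappa=0$, compare the uniqueness theorem of \cite{SatF}.

\begin{thm}\label{unit}
Let $B'\subset B$ be a domain. Consider a Frobenius structure on an open subset of $\cS\times_HB'$ with Euler field $E$ and intersection form $\hI$, whose unit $e'$ extends holomorphically to $\cS\times_HB'$. Locally it is the pull-back of the structure on $M^\circ$ by a local isomorphism $(x,s)\mapsto[x,\sigma'(s)]$, where $\sigma'$ takes values in $X^\reg$.
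\end{thm}
\begin{proof}
Since $[e',E]=e'$, counting degrees gives $e'=\sum_{\alpha>r}v^\alpha(s)\,\p/\p x^\alpha$. We view $v$ as a map $B'\to Z$ over $H$. The flow of $e'$ is $\phi_\lambda(x,s)=(x+\lambda v(s),s)$, which has Jacobian $1$. By \eqref{general},
\begin{equation}\label{flow}
\phi_\lambda^*\hI=\hI+\lambda\,\Lie_{e'}\hI,
\end{equation}
and $\Lie_{e'}\hI$ is nondegenerate where the structure is defined. Take determinants in the coordinates $(x,\tau,w)$ and compare the coefficients of $\lambda^N$. As $\deg\Delta=N$, we get $\Delta(v(s))\neq0$. By Proposition \ref{springer}, locally $v=\varpi\circ\sigma'$ with $\sigma'$ taking values in $X^\reg$.

Let $\alpha,\beta>r$, and evaluate \eqref{flow} on $(dx^\alpha,dx^\beta)$ at $x=0$. By homogeneity, the left side is
$$\lambda^2\,\hI\bigl(d(x^\alpha-v^\alpha),d(x^\beta-v^\beta)\bigr)\big|_{x=v(s)}.$$
The right side has no quadratic term, so this expression vanishes.

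The submanifold $X\times_HB'$ of $\hY$ is nondegenerate of dimension $2m$. Along it the $m$ forms $d(x^\alpha-v^\alpha)$ have no components in $dz^1,\dots,dz^r$, and they span the conormal bundle of the graph of $\sigma'$. Thus this conormal bundle is isotropic. Since the graph has half the dimension, it is itself isotropic. This means that $\sigma'^*ds^2=\sum dw_i^2-\kappa\,d\tau^2$.

Hence $(x,s)\mapsto[x,\sigma'(s)]$ is a local isometry of $\hY$. It induces a local isomorphism of $M$ which preserves $\hI$ and $E$, and which carries $e'$ to $e$ by \eqref{e}. The assertion follows from the uniqueness in Proposition \ref{frob} and from Theorem \ref{main}(i).
\end{proof}

\subsection{Necessity of the extension}
\begin{thm}\label{sharp}
\begin{enumerate}
\item Suppose that a Frobenius manifold has $n$ flat coordinates of degrees $q_1,\dots,q_n$, and that its Euler field preserves the intersection form. Then its dimension is at least $n+m$.
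\item Let $x^1,\dots,x^n$ be good for $(g,\zeta,L)$. Then $\tau,x^1,\dots,x^n$ are flat coordinates of some Frobenius structure with intersection form $\tI$ on a nonempty open subset of $\cS$ if and only if $m=1$ and $L$ is of zero type. Here the unit and the Euler field are arbitrary.
\end{enumerate}
\end{thm}
\begin{proof}
(i) The assumption on the Euler field means that $\Lie_EJ=J$. Let $t^1,\dots,t^n$ be the given coordinates. The constant $J^*(dt^\alpha,dt^\beta)$ has degree $q_\alpha+q_\beta-1$, so it vanishes if $q_\alpha=1$. Thus a space of covectors of dimension $m$ is orthogonal to one of dimension $n$.

(ii) Sufficiency is contained in Remark \ref{rem}. Conversely, suppose that such a structure exists on a connected open set. Its unit $e'$ has constant coefficients. By \eqref{general}, the functions $e'\tI(dx^\alpha,dx^\beta)$, with $x^0=\tau$, are the constant entries of its dual metric. If $\alpha>r$ and $\beta\geq1$, then $\tI(dx^\alpha,dx^\beta)$ has degree greater than $1$. So it lies in the square of the ideal $(x^1,\dots,x^n)$, and the constant is zero. As in (i), $n+m\leq n+1$, so $m=1$.

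After a constant linear change we may take $x^\alpha=t^\alpha$. Nondegeneracy forces $e'(t^n)=e'\tI(d\tau,dt^n)\neq0$. We have $\tI(dt^n,dt^n)=I^{nn}+\kappa(t^n)^2$, and $\p_nI^{nn}=0$ by Theorem \ref{bilinear}. Applying $\p_n$ to $e'\tI(dt^n,dt^n)=0$ gives $2\kappa\,e'(t^n)=0$. Hence $\kappa=0$.
\end{proof}

\appendix
\section{The case of type $A_l^{(1,1)}$}
The roots are $\varepsilon_i-\varepsilon_j+\ZZ a+\ZZ\delta$ with $i\neq j$, of square length $2$, where $\varepsilon_1+\dots+\varepsilon_n=0$. Here $m=n$, $g=1$, $X=Y$ and $\tau=\delta$. Take an isotropic $u\in\tF$ orthogonal to the $\varepsilon_j$ with $\tI(u,\delta)=1$. The computations of Sections 4--6 hold in the coordinates given by any $g$-stable complement of $\rad$, so we may use the span of $u$ and the $\varepsilon_j$. In this appendix we write $w$ and $p$ as vectors with $n$ components whose sum is zero.

Put
$$\vartheta(v)=\sum_{k\in\ZZ+\frac12}(-1)^{k-\frac12}e^{kv-k^2\tau/2},\qquad \chi=\frac{\vartheta'}{\vartheta},\qquad \omega=\frac{\vartheta''}{\vartheta}.$$
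Write $\chi_j=\chi(v-w_j)$, $\omega_j=\omega(v-w_j)$ and $w_{ij}=w_i-w_j$. Define $t$ and $p_j$ by the partial fraction expansion of an elliptic function of $v$:
\begin{equation}\label{super}
e^u\prod_{j=1}^n\frac{\vartheta(v-\varepsilon_j)}{\vartheta(v-w_j)}=t-\sum_{j=1}^np_j\chi_j.
\end{equation}

\begin{prop}
The functions $t=t^n$ and $p_j$ are the invariants of Proposition \ref{good}. Up to quadratic terms, the potential is
$$\cF=\frac12\tau t^2+t\sum_jw_jp_j-\sum_{i<j}p_ip_j\log\frac{\vartheta(w_{ij})}{\vartheta'(0)}-\frac12\sum_jp_j^2\log p_j.$$
\end{prop}
\begin{proof}
The Fourier coefficients in $v$ of $e^u\prod\vartheta(v-\varepsilon_j)$ are invariant theta functions of level $1$. So $t$ and $p_j$ are elements of $\hS$ of degree $1$. Put $h_j=\varepsilon_j-w_j$. To first order, the left side of \eqref{super} is $1+u-\sum h_j\chi_j$. This proves the first assertion.

Since $\sum h_j=0$, the term of second order is
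$$\frac12u^2-u\sum_jh_j\chi_j-\frac12\sum_{i<j}h_ih_j(\omega_i+\omega_j-2\chi_i\chi_j).$$
The addition formula for the Weierstrass zeta function, together with $\p_\tau\vartheta=-\frac12\vartheta''$, gives
$$\omega_i+\omega_j-2\chi_i\chi_j=2\,\p_\tau\log\frac{\vartheta(w_{ij})}{\vartheta'(0)}-2\chi(w_{ij})(\chi_i-\chi_j).$$
So the polynomials \eqref{fdef} for $t$ and for $p_i$ are
$$\frac12t^2-\sum_{i<j}p_ip_j\,\p_\tau\log\frac{\vartheta(w_{ij})}{\vartheta'(0)}
\qquad\text{and}\qquad tp_i-\sum_{j\neq i}p_ip_j\chi(w_{ij}).$$
Integrating \eqref{dF} gives the first three terms of $\cF$. The form $K_b$ along $w_i=w_j$ is proportional to $p_ip_j$, and Theorem \ref{log} gives the last term.
\end{proof}

The function \eqref{super} is the superpotential of Dubrovin's Frobenius manifold of elliptic functions with $n$ simple poles \cite[Lecture 5]{Du1}. Its potential is known in other normalizations: see \cite[Proposition 4.5]{Re}, and \cite{Al1} for $n=2$. The proposition identifies the good basic invariants with the constant term and the residues of this superpotential.

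\end{document}
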